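\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tN}{\widetilde N}
\newcommand{\tG}{\widetilde G}
\newcommand{\hJ}{\widehat J}
\newcommand{\two}{^{[2]}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf\large A SHORT PROOF OF THE STEIN--PALM BOUND FOR GAUSSIAN PROCESS APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
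Barbour, Ross and Zheng used Palm couplings to bound the error made when an integral with respect to a point process is approximated by a continuous Gaussian process. We give a short proof of their theorem, with a slightly smaller constant, that needs no spectral theory, Karhunen--Lo\`eve expansion or Gaussian integration by parts. It rests on an elementary fact: a bounded bilinear form on the c\`adl\`ag functions is the limit of its discretizations along one fixed sequence of grids. As an application, we remove a smoothness condition from their bound for the ${\rm M/GI}/\infty$ queue.
\end{abstract}

\section{Introduction}

Many processes in applied probability are sums of random paths, one for each point of a point process. The number of customers in an infinite server queue is a typical example. When the points are numerous and weakly dependent, such a sum is nearly Gaussian, although the limit is seldom a Brownian motion. The general approximation theorem of \citet[Theorem~1.10]{BRZ} quantifies this, by comparing the point process with its Palm versions. It is the main result of their paper, and the source of their estimates for queues.

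In this paper, we give a simpler proof of that theorem, stated below as Theorem~\ref{thm:main}, and of the results on the Stein equation that underlie it. The whole proof is in Section~\ref{sec:stein}. Apart from calculus and basic measure theory, it uses only Doob's $L^2$ inequality and the finiteness of the moments of the supremum of a continuous Gaussian process.

\subsection{Setup}\label{sec:setup}

Write $\D^p$ for the space of c\`adl\`ag functions $[0,T]\to\R^p$, with the supremum norm $\norm{\cdot}$, and put $I_t(s):=\one[s\ge t]$. Let $N$ be a point process on $\R^d$ with mean measure $\lambda$, and let $(J_u)_{u\in\R^d}$ be a jointly measurable family of paths with $J_\cdot(s)\in L^2(\lambda)$ for each $s$. For $\sigma>0$, set $\tN:=\sigma^{-1}(N-\lambda)$ and
\begin{equation}\label{eq:X}
 X:=\int J_u\,N(du),\qquad \tX:=\int J_u\,\tN(du).
\end{equation}
The approximating process $Z$ is centred and Gaussian, has continuous paths, and satisfies
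\begin{equation}\label{eq:cov}
 \E[Z(s)Z(t)^\top]=\int \hJ_u(s)\hJ_u(t)^\top\Lambda(du),\qquad s,t\in[0,T].
\end{equation}
Here $\Lambda$ is a measure on $\R^d$, and $(\hJ_u)$ is a second jointly measurable family of paths, with $\hJ_\cdot(s)\in L^2(\Lambda)$ for each $s$. We do not assume that $\Lambda$ is finite, or that $\int\norm{\hJ_u}^2\Lambda(du)<\infty$.

\subsection{Test functions}

For a $k$-linear form $A$ on $\D^p$, write $A[w^{[k]}]:=A[w,\dots,w]$ and $\norm{A}:=\sup_{\norm{w}=1}|A[w^{[k]}]|$. If $A$ is symmetric and bilinear, then the identity $4A[x,y]=A[(x+y)\two]-A[(x-y)\two]$, applied to unit vectors, gives
\begin{equation}\label{eq:polar}
 |A[x,y]|\le 2\norm{A}\,\norm{x}\,\norm{y}.
\end{equation}
For a twice Fr\'echet differentiable function $g\colon\D^p\to\R$, define
\[
 L_g:=\sup_{w\ne w'}\frac{\norm{D^2g(w)-D^2g(w')}}{\norm{w-w'}},\qquad B_g:=\sup_w\norm{D^2g(w)},
\]
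and, with $D^0g:=g$,
\[
 \norm{g}_M:=L_g+\sum_{k=0}^2\sup_w\frac{\norm{D^kg(w)}}{1+\norm{w}^{3-k}}.
\]
The test functions are those of \citet{Barbour}, namely $M:=\{g\colon\norm{g}_M<\infty\}$. We also write $M':=\{g\in M\colon B_g<\infty\}$. The norm $\norm{g}_{M'}$ used in \citep{BRZ} is at least $B_g+L_g$.

\subsection{${\rm M/GI}/\infty$ queue}

Let $\alpha$ be a finite measure on $(0,T]$, and let $G$ and $\tG$ be distribution functions on $\R_+$. Let $M_n$ be a Poisson process of intensity $n\alpha(dt)G(dy)$, and let $Y_1,\dots,Y_{x_n}$ be an independent sample from $\tG$. Take
\[
 N_n:=M_n+\sum_{i=1}^{x_n}\delta_{(0,Y_i)},\qquad J_{t,y}(s):=\one[t\le s<t+y],\qquad \sigma^2:=n,
\]
and define $X_n$ and $\tX_n$ by \eqref{eq:X}. Then $X_n(s)$ counts the customers present at time $s$ in an infinite server queue that starts with $x_n$ customers.

\begin{theorem}\label{thm:queue}
Suppose that $s\mapsto\alpha((0,s])$, $s\mapsto\int_0^sG(s-r)\alpha(dr)$ and $\tG$ are H\"older continuous on $[0,T]$. Fix $x\ge0$, and let $Z$ be the centred Gaussian process with
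\[
 \E[Z(s)Z(t)]=\int_0^s\bigl(1-G(t-r)\bigr)\alpha(dr)+x\,\tG(s)\bigl(1-\tG(t)\bigr),\qquad s\le t.
\]
Then $Z$ can be taken to be continuous and, for every $g\in M'$,
\[
 \bigl|\E g(\tX_n)-\E g(Z)\bigr|\le B_g\,\frac{\sqrt{\pi x_n/2}+|x_n-nx|}{n}+L_g\,\frac{\alpha((0,T])+x_n/n}{3\sqrt n}.
\]
\end{theorem}

\begin{remark}
This is the test function bound of \citep[Theorem~1.1]{BRZ}, with $2/3$ in place of the factor $2^{3/2}$. In that theorem, $g$ must also either satisfy a H\"older condition on $D^2g$ or depend on only finitely many coordinates. We do not revisit the other applications in \citep{BRZ}, which concern renewal arrivals and the L\'evy--Prokhorov distance.
\end{remark}

\subsection{General approximation theorem}

\begin{definition}
Point processes $(N^{(u)})_{u\in\R^d}$ have the \emph{reduced Palm distributions} of $N$ if
\begin{equation}\label{eq:palm}
 \E\int\phi(N,u)\,N(du)=\int\E\,\phi(N^{(u)}+\delta_u,u)\,\lambda(du)
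\end{equation}
whenever $\phi$ is non-negative or the left side converges absolutely.
\end{definition}

Given couplings $(N,N^{(u)})$ of this kind, put
\[
 X^{(u)}:=\int J_v\,N^{(u)}(dv),\qquad \Delta_u:=X^{(u)}-X+J_u.
\]
For $g\in M$, let $f=f_g$ be the Stein solution defined in \eqref{eq:f} below. We read the theorem under three conventions, each of which is used tacitly in its statement or proof in \citep{BRZ}.
\begin{enumerate}
\item[(C1)] The paths $J_u$, $\hJ_u$, $\tX$, $\Delta_u$ and $\E\Delta_u$ belong to $\D^p$, and the functions of them that we integrate are measurable.
\item[(C2)] $\tX$ is an integral in $\D^p$: almost surely, $\ell(\tX)=\int\ell(J_u)\tN(du)$ for all bounded linear functionals $\ell$.
\item[(C3)] The expectation $\E g(\tX)$, the integrals in \eqref{eq:t1} and \eqref{eq:t2}, and the expected integrals of $Df(\tX)[J_u]$ against $N$ and $\lambda$ converge absolutely.
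\end{enumerate}

\begin{theorem}\label{thm:main}
In the setting above, for every $g\in M$,
\begin{align}
 \bigl|\E g(&\tX)-\E g(Z)\bigr|\notag\\
 &\le\biggl|\E\biggl[\int D^2f(\tX)[\hJ_u\two]\,\Lambda(du)-\frac1{\sigma^2}\int D^2f(\tX)[J_u,\E\Delta_u]\,\lambda(du)\biggr]\biggr|\label{eq:t1}\\
 &\quad+\biggl|\frac1{\sigma^2}\,\E\int D^2f(\tX)[J_u,\Delta_u-\E\Delta_u]\,\lambda(du)\biggr|\label{eq:t2}\\
 &\quad+\frac{L_g}{3\sigma^3}\int\norm{J_u}\,\E\norm{\Delta_u}^2\,\lambda(du).\label{eq:t3}
\end{align}
If $N$ is Poisson, $\Lambda=\sigma^{-2}\lambda$ and $\hJ_u=J_u$, then
\begin{equation}\label{eq:poisson}
 \bigl|\E g(\tX)-\E g(Z)\bigr|\le\frac{L_g}{3\sigma^3}\int\norm{J_u}^3\lambda(du).
\end{equation}
\end{theorem}

\begin{remark}
(1) Theorem~1.10 of \citep{BRZ} is the same statement, for simple $N$, with the larger constant $\norm{g}_M/2$ in place of $L_g/3$.

\smallskip\noindent
(2) If $\int\norm{J_u}\lambda(du)<\infty$, as in all the applications in \citep{BRZ}, then (C2) and (C3) hold automatically whenever the integral in \eqref{eq:t3} is finite; see Lemma~\ref{lem:conv}. Convention (C2) cannot simply be omitted: Remark~\ref{rem:example} shows that the theorem, with either constant, is false if \eqref{eq:X} is only required to hold at each fixed time.
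\end{remark}

The proof in \citep{BRZ} is built on the Karhunen--Lo\`eve expansion of $Z$, which calls for the spectral theorem and for the uniform convergence of the resulting series. The expansion is used twice. First, it gives a Gaussian integration by parts formula, from which the Stein equation is obtained by interpolation. Secondly, it is used to derive the identity
\begin{equation}\label{eq:trace}
 \E A[Z\two]=\int A[\hJ_u\two]\,\Lambda(du)
\end{equation}
for $A=D^2f(w)$, by expanding $\hJ_u$ in eigenfunctions and applying $A$ term by term. This last step needs more justification than it receives there. The series for $\hJ_u$ converges in $L^2[0,T]$, whereas $A$ is continuous only for the supremum norm. For Brownian motion and $\hJ_u=I_u$ with $0<u<T$, the series cannot converge uniformly.

We avoid both uses. The Stein equation follows from the semigroup property and one Taylor expansion. The identity \eqref{eq:trace} is obvious when $A$ depends on finitely many coordinates, and we pass to general $A$ by discretizing time. This also closes the gap just described.

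Several of the ingredients are due to others. The Stein solution, and the computation of the generator by Taylor expansion, come from \citet{Barbour}. \citet{KDV} showed that his semigroup is not strongly continuous, and that pointwise continuity is enough. Our proof of Theorem~\ref{thm:stein} is their argument, shortened by treating the whole time integral at once. The final Palm calculation is that of \citep{BRZ}. Stein's method has been developed for other Gaussian processes and fields by \citet{Shih}, \citet{Kasprzak} and \citet{BGRS}, among others.

The work closest to our treatment of \eqref{eq:trace} is that of \citet{JK}, which builds on the description of the dual of $\D^1$ by \citet{Pestman}. They prove that bounded multilinear forms on $\D^1$ are measurable, and that their expectations are determined by the joint moments of point evaluations. This contains \eqref{eq:trace} when $p=1$, $\Lambda$ is finite and $\int\norm{\hJ_u}^2\Lambda(du)<\infty$. They also study second moments under weaker integrability, using Grothendieck's inequality. Testing a bilinear form against random signs is a classical device, associated with the inequalities of \citet{Littlewood}, and Lemma~\ref{lem:grid} is akin to the results of \citet{MT} on functions of bounded Fr\'echet variation. We use none of these results.

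Section~\ref{sec:stein} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:queue} that of Theorem~\ref{thm:queue}. Section~\ref{sec:int}, which is not needed for Theorem~\ref{thm:main}, discusses the conventions.

\section{Stein's method for Gaussian processes}\label{sec:stein}

By the theorem of \citet{Fernique}, $\E\norm{Z}^k<\infty$ for every $k$. A \emph{grid} is a finite subset of $[0,T]$ containing $0$ and $T$. We identify it with the linear map $\Pi$ for which $\Pi w(s)$ is the value of $w$ at the last grid point not exceeding $s$. Thus $\norm{\Pi w}\le\norm{w}$, and $\Pi I_t=I_{t'}$, where $t'$ is the first grid point with $t'\ge t$.

No sequence of grids approximates every c\`adl\`ag path uniformly. Our first lemma says that a given bilinear form does not notice this.

\begin{lemma}\label{lem:grid}
Let $A$ be a bilinear form on $\D^p$ with $|A[x,y]|\le c\norm{x}\norm{y}$. Then there is an increasing sequence of grids $(\Pi_n)_{n\ge1}$, with mesh tending to zero, such that
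\begin{equation}\label{eq:grid}
 A[\Pi_nx,\Pi_ny]\to A[x,y]\qquad\text{for all }x,y\in\D^p.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,T)$, let
\[
 \delta(t):=\limsup_{s\downarrow t}\ \sup_{r,a,b}\bigl|A[a(I_t-I_s),bI_r]\bigr|,
\]
where $r\in[0,T]$ and $a,b$ are unit vectors in $\R^p$. Suppose that $\delta>\varepsilon>0$ at $m$ distinct points $t_1,\dots,t_m$. Choose $s_i,r_i,a_i,b_i$ such that the intervals $[t_i,s_i)$ are disjoint and $A[a_i(I_{t_i}-I_{s_i}),b_iI_{r_i}]>\varepsilon$. With independent uniform signs $\xi_i$, put
\[
 U:=\sum_{i=1}^m\xi_ia_i(I_{t_i}-I_{s_i}),\qquad V:=\sum_{i=1}^m\xi_ib_iI_{r_i}.
\]
Then $\norm{U}\le1$. The values of $V$ are partial sums of the $\xi_ib_i$, taken in order of increasing $r_i$, so that $\E\norm{V}^2\le4m$ by Doob's inequality. Hence
\[
 m\varepsilon<\E A[U,V]\le 2c\sqrt m,
\]
which bounds $m$. Thus $\delta=0$ outside a countable set, and the same is true when the two arguments of $A$ are exchanged.

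Take increasing grids whose union is dense and contains both of these countable sets. For $t,r\in[0,T]$, write $\Pi_nI_t=I_{t_n}$ and $\Pi_nI_r=I_{r_n}$. Either $t_n=t$ eventually, or $t_n\downarrow t$ and $t$ is in neither exceptional set; and likewise for $r$. Therefore
\[
 A[aI_t,bI_r]-A[aI_{t_n},bI_{r_n}]=A[a(I_t-I_{t_n}),bI_{r_n}]+A[aI_t,b(I_r-I_{r_n})]\to0.
\]
This proves \eqref{eq:grid} for step functions. These are dense in $\D^p$, and the $\Pi_n$ are contractions, so \eqref{eq:grid} holds in general.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $A$ be a bounded symmetric bilinear form on $\D^p$. Then \eqref{eq:trace} holds, and $\int|A[\hJ_u\two]|\,\Lambda(du)\le2\norm{A}\,\E\norm{Z}^2$.
\end{proposition}

\begin{proof}
Take the grids of Lemma~\ref{lem:grid}, set $\Pi_0:=0$, and let $q_n(u):=A[(\Pi_n\hJ_u)\two]$. This is a quadratic form in finitely many values of $\hJ_u$, so \eqref{eq:cov} gives
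\[
 \int q_n\,d\Lambda=\E A[(\Pi_nZ)\two].
\]
Since $Z$ is continuous, $\E\norm{\Pi_nZ-Z}^2\to0$ by dominated convergence, and so the right side tends to $\E A[Z\two]$. By the lemma, $q_n(u)\to A[\hJ_u\two]$ for every $u$. It thus suffices for \eqref{eq:trace} to show that $(q_n)$ is Cauchy in $L^1(\Lambda)$.

Fix $m,n\ge0$, and let $\xi(u)\in\{-1,1\}$ be the sign of
\[
 q_n(u)-q_m(u)=A[(\Pi_n-\Pi_m)\hJ_u,(\Pi_n+\Pi_m)\hJ_u].
\]
On the finer of the two grids, let $(Z',Z'')$ be a centred Gaussian vector whose covariance is given by \eqref{eq:cov} with $\hJ_u$ replaced by the pair $(\hJ_u,\xi(u)\hJ_u)$. As $\xi^2=1$, each of $Z'$ and $Z''$ has the law of $Z$ on this grid. By \eqref{eq:polar} and Cauchy--Schwarz,
\begin{align*}
 \int|q_n-q_m|\,d\Lambda&=\E A[(\Pi_n-\Pi_m)Z',(\Pi_n+\Pi_m)Z'']\\
 &\le2\norm{A}\bigl(\E\norm{(\Pi_n-\Pi_m)Z}^2\;\E\norm{(\Pi_n+\Pi_m)Z}^2\bigr)^{1/2},
\end{align*}
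which tends to zero as $m,n\to\infty$. The case $m=0$ gives the stated inequality.
\end{proof}

We now solve the Stein equation. For $w\in\D^p$ and $s\ge0$, write
\[
 W_s:=e^{-s}w+\sqrt{1-e^{-2s}}\,Z,\qquad P_sg(w):=\E g(W_s).
\]

\begin{theorem}\label{thm:stein}
For $g\in M$, the function
\begin{equation}\label{eq:f}
 f(w):=-\int_0^\infty\bigl(P_sg(w)-\E g(Z)\bigr)\,ds
\end{equation}
belongs to $M$, with
\begin{equation}\label{eq:Df}
 D^kf(w)=-\int_0^\infty e^{-ks}\,\E D^kg(W_s)\,ds,\qquad k=1,2.
\end{equation}
For all $w,h,x,y\in\D^p$,
\begin{align}
 \bigl|D^2f(w+h)[x,y]-D^2f(w)[x,y]\bigr|&\le\tfrac23L_g\norm{h}\,\norm{x}\,\norm{y},\label{eq:lip}\\
 \bigl|D^2f(w)[x,y]\bigr|&\le B_g\norm{x}\,\norm{y}\qquad\text{if }g\in M',\label{eq:bdd}
\end{align}
and
\begin{equation}\label{eq:stein}
 \mathcal Af(w):=\int D^2f(w)[\hJ_u\two]\,\Lambda(du)-Df(w)[w]=g(w)-\E g(Z).
\end{equation}
\end{theorem}

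\begin{proof}
Subtracting a constant, we may assume that $\E g(Z)=0$. With $R:=\norm{w}+\norm{Z}$, we have $\norm{W_s}\le R$ and $\norm{W_s-Z}\le e^{-s}R$. The mean value theorem gives $|g(W_s)-g(Z)|\le\norm{g}_Me^{-s}R(1+R^2)$, and so
\begin{equation}\label{eq:decay}
 |P_sg(w)|\le Ce^{-s}(1+\norm{w}^3)
\end{equation}
for a constant $C$. Hence $f$ is well defined and has at most cubic growth. For $k=1,2$, the $k$th derivative of $g(W_s)$ with respect to $w$ is $e^{-ks}D^kg(W_s)$. It is continuous, and has norm at most $\norm{g}_Me^{-ks}(1+R^{3-k})$, a bound that is integrable in $(s,Z)$, locally uniformly in $w$. We may therefore differentiate under the integral sign. This gives \eqref{eq:Df}, and with it $f\in M$, $L_f\le L_g/3$ and $B_f\le B_g/2$. Now \eqref{eq:lip} and \eqref{eq:bdd} follow from \eqref{eq:polar}.

To prove \eqref{eq:stein}, we compute $P_tf(w)-f(w)$ in two ways as $t\downarrow0$. If $Z'$ is an independent copy of $Z$, then $aZ+bZ'$ has the law of $\sqrt{a^2+b^2}\,Z$, and so $P_tP_s=P_{t+s}$. By \eqref{eq:decay} and Fubini's theorem, $P_tf(w)=-\int_t^\infty P_sg(w)\,ds$. Since $P_sg(w)\to g(w)$ as $s\downarrow0$, by dominated convergence,
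\begin{equation}\label{eq:first}
 P_tf(w)-f(w)=\int_0^tP_sg(w)\,ds=t\,g(w)+o(t).
\end{equation}
On the other hand, with $h:=W_t-w=-(1-e^{-t})w+\sqrt{1-e^{-2t}}\,Z$, Taylor's theorem gives
\[
 \bigl|f(w+h)-f(w)-Df(w)[h]-\tfrac12D^2f(w)[h\two]\bigr|\le\tfrac16L_f\norm{h}^3.
\]
The terms linear in $Z$ have mean zero, by symmetry. Taking expectations, we find
\begin{equation}\label{eq:second}
 P_tf(w)-f(w)=t\bigl\{\E D^2f(w)[Z\two]-Df(w)[w]\bigr\}+O\bigl(t^{3/2}(1+\norm{w}^3)\bigr).
\end{equation}
By Proposition~\ref{prop:trace}, the quantity in braces is $\mathcal Af(w)$. Comparing \eqref{eq:first} with \eqref{eq:second} proves \eqref{eq:stein}.
\end{proof}

\begin{remark}
The expansion \eqref{eq:second} holds for every $f\in M$. If $w$ is replaced by an independent copy of $Z$, its left side has mean zero, so that $\E\mathcal Af(Z)=0$. We have thus recovered all of Proposition~2.1 and Theorem~2.2 of \citep{BRZ}.
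\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \eqref{eq:t3} is finite. Replacing $N$ by $N^{(u)}+\delta_u$ changes $\tX$ into $\tX+\Delta_u/\sigma$. Hence (C2), with $\ell=Df(\tX)$, and the Palm formula \eqref{eq:palm} give
\begin{align*}
 \E Df(\tX)[\tX]&=\frac1\sigma\int\E\bigl\{Df(\tX+\Delta_u/\sigma)[J_u]-Df(\tX)[J_u]\bigr\}\,\lambda(du)\\
 &=\frac1{\sigma^2}\int\E\int_0^1D^2f(\tX+t\Delta_u/\sigma)[J_u,\Delta_u]\,dt\,\lambda(du).
\end{align*}
By \eqref{eq:lip}, and because $\frac23\int_0^1t\,dt=\frac13$, setting $t=0$ in the argument of $D^2f$ changes the last expression by at most \eqref{eq:t3}. The Stein equation \eqref{eq:stein} at $w=\tX$ now shows that $\E g(\tX)-\E g(Z)$ differs by at most \eqref{eq:t3} from
\[
 \E\biggl[\int D^2f(\tX)[\hJ_u\two]\,\Lambda(du)-\frac1{\sigma^2}\int D^2f(\tX)[J_u,\Delta_u]\,\lambda(du)\biggr].
\]
Writing $\Delta_u=\E\Delta_u+(\Delta_u-\E\Delta_u)$ yields \eqref{eq:t1} and \eqref{eq:t2}.

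For a Poisson process, Mecke's formula says that \eqref{eq:palm} holds with $N^{(u)}=N$. Then $\Delta_u=J_u$, the terms \eqref{eq:t1} and \eqref{eq:t2} vanish, and \eqref{eq:poisson} follows.
\end{proof}

\section{${\rm M/GI}/\infty$ queue: Proof of Theorem~\ref{thm:queue}}\label{sec:queue}

We follow the calculation of \citep[Section~3]{BRZ}, using Lemma~\ref{lem:conv}(i) below in place of their smoothness condition.

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
The covariance of $Z$ has the form \eqref{eq:cov}, with $\Lambda:=\alpha\times G+x(\delta_0\times\tG)$, $\hJ_{t,y}:=J_{t,y}$ for $t>0$, and $\hJ_{0,y}:=J_{0,y}-(1-\tG)$. It follows that $\E(Z(t)-Z(s))^2$ is at most the sum of the increments over $(s,t]$ of the three functions in the hypothesis, the third multiplied by $x$. By Gaussianity and Kolmogorov's criterion, $Z$ has a continuous version.

For $t>0$, take $N_n^{(t,y)}:=N_n$. For $t=0$ and $x_n\ge1$, take $N_n^{(0,y)}:=N_n-\delta_{(0,Y_K)}$, where $K$ is independent and uniform on $\{1,\dots,x_n\}$. Then
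\[
 \Delta_{t,y}=J_{t,y}\quad(t>0),\qquad \Delta_{0,y}=J_{0,y}-J_{0,Y_K},\qquad \E\Delta_{0,y}=\hJ_{0,y}.
\]
These paths have norm at most $1$, and the mean measure of $N_n$ is finite. Hence Lemma~\ref{lem:conv}(ii) applies, and \eqref{eq:t3} is at most $L_g(\alpha((0,T])+x_n/n)/(3\sqrt n)$. The region $t>0$ contributes nothing to \eqref{eq:t1} or \eqref{eq:t2}.

Write $A:=D^2f(\tX_n)$. Since $\int\hJ_{0,y}\,\tG(dy)=0$, Lemma~\ref{lem:conv}(i) gives $\int A[1-\tG,\hJ_{0,y}]\,\tG(dy)=0$. Thus, by \eqref{eq:bdd}, the term \eqref{eq:t1} is
\[
 \Bigl|\Bigl(x-\frac{x_n}n\Bigr)\E\int A[\hJ_{0,y}\two]\,\tG(dy)\Bigr|\le B_g\,\frac{|x_n-nx|}n.
\]
The term \eqref{eq:t2} vanishes if $x_n=0$. Otherwise, averaging $\Delta_{0,y}-\E\Delta_{0,y}$ over $K$ gives $F-\tG$, where $F$ is the empirical distribution function of the $Y_i$. The inequality $\mathbb P(\norm{F-\tG}>z)\le2e^{-2x_nz^2}$ of \citet{Massart} implies that $\E\norm{F-\tG}\le\sqrt{\pi/(2x_n)}$. By \eqref{eq:bdd} again, \eqref{eq:t2} is at most $B_g\sqrt{\pi x_n/2}\,/n$. Adding the three bounds completes the proof.
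\end{proof}

\section{Integrals in path space}\label{sec:int}

We first give a sufficient condition for (C2) and (C3).

\begin{lemma}\label{lem:conv}
{\rm(i)} Let $(x_u)$ be a jointly measurable family in $\D^p$, and let $\nu$ be a measure with $\int\norm{x_u}\,\nu(du)<\infty$. Then the pointwise integral $x:=\int x_u\,\nu(du)$ is in $\D^p$, and $\ell(x)=\int\ell(x_u)\,\nu(du)$ for every bounded linear functional $\ell$.

\smallskip\noindent
{\rm(ii)} Assume {\rm(C1)}, and suppose that $m:=\int\norm{J_u}\lambda(du)$ and $\gamma:=\int\norm{J_u}\,\E\norm{\Delta_u}^2\lambda(du)$ are finite. Then {\rm(C2)} and {\rm(C3)} hold for every $g\in M$.
\end{lemma}

\begin{proof}
(i) The path $x$ is c\`adl\`ag by dominated convergence. Lemma~\ref{lem:grid}, applied to $A[w,y]:=\ell(w)y_1(0)$, where $y_1$ is the first component of $y$, gives grids such that $\ell(\Pi_nw)\to\ell(w)$ for all $w$. The identity $\ell(\Pi_nx)=\int\ell(\Pi_nx_u)\,\nu(du)$ involves only finitely many coordinates, and we let $n\to\infty$ using dominated convergence.

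(ii) The variable $H:=\int\norm{J_u}N(du)$ has mean $m$, so (C2) follows from (i), applied to $N$ and $\lambda$. For $k>0$, let $\psi:=\min(\norm{X},k)^2$. By \eqref{eq:palm},
\[
 \E[H\psi]=\int\norm{J_u}\,\E\min(\norm{X+\Delta_u},k)^2\,\lambda(du)\le2m\,\E\psi+2\gamma<\infty.
\]
Since $\psi\le H^2$, separating the cases $H\ge4m$ and $H<4m$ shows that $2m\psi\le\frac12H\psi+32m^3$. Hence $\E[H\psi]\le64m^3+4\gamma$, and letting $k\to\infty$ gives
\[
 \E\norm{X}^3\le\E[H\norm{X}^2]<\infty.
\]
As $g,f\in M$ and $\sigma\norm{\tX}\le\norm{X}+m$, this proves (C3) for $g(\tX)$ and $Df(\tX)[J_u]$. The $\Lambda$-integral in \eqref{eq:t1} is controlled by the inequality in Proposition~\ref{prop:trace}. The $\lambda$-integrals in \eqref{eq:t1} and \eqref{eq:t2} are bounded absolutely, by Cauchy--Schwarz, by a multiple of $(m\gamma\,\E(1+\norm{X})^2)^{1/2}$.
\end{proof}

\begin{remark}\label{rem:example}
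Here is an example in which only (C2) fails and the conclusion of Theorem~\ref{thm:main} is false, even with the constant $\norm{g}_M/2$. Take $T=d=p=1$, and let $e_n$ be the indicator of $[1-\frac1n,1-\frac1{n+1})$, $n\ge1$. For $U$ uniform on $[0,1]$, write $2^n+U=2^{-n}K_n+\rho_n$, with $K_n$ an integer and $0\le\rho_n<2^{-n}$. For each $n$, let $N$ have
\begin{itemize}
\item $K_n$ independent uniform points in $(3n,3n+1)$, where $J_u:=2^{-n}e_n$;
\item one point at $3n+1+\rho_n$, where $J_u:=(u-3n-1)e_n$;
\item one point at $3n+2$, where $J_u:=-2^ne_n$.
\end{itemize}
Then, at each fixed time, $X=U\one_{[0,1)}$. Under each Palm distribution, $U$ is replaced by some $U'\in[0,1]$, and so $\norm{\Delta_u}=|U'-U|$.

For points of the first kind, $U'$ has density $K_n/\E K_n$, which is within $2^{-n}$ of $1$, and the quantile coupling gives $|U'-U|\le2^{-n}$. For points of the third kind, we can take $U'=U$. Therefore
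\[
 \gamma\le\sum_{n\ge1}\bigl\{(2^n+1)4^{-n}+2^{-n}\bigr\}<\infty.
\]
Now take $Z=0$, $\hJ_u=0$ and $g(w)=w(1-)^2$, so that $f=-g/2$. Since $J_u(1-)=0$ for every $u$, the terms \eqref{eq:t1} and \eqref{eq:t2} vanish, and the bound is $O(\sigma^{-3})$. However, $\E g(\tX)-\E g(Z)=1/(12\sigma^2)$, which is larger for large $\sigma$.
\end{remark}

\end{document}
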